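\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\newenvironment{proof}{\noindent\textsl{Proof.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}

\title{A variational proof of curvature-induced binding for a
$\delta$ interaction on a curve in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small {\bf Abstract.} We give a short proof of the theorem of
Exner and Kondej that a $\delta$ interaction of constant strength
on a bent, asymptotically straight curve in $\R^3$ has an isolated
eigenvalue below its essential spectrum. The argument uses an
explicit trial function and requires no continuation of eigenvalues
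in the spectral parameter. It also requires no rate of
straightening at infinity.}
\end{quote}


\section{Introduction}

Bending a quantum waveguide tends to create bound states. For a
tube with hard walls this is seen most directly by exhibiting a
trial function with energy below the threshold \cite{GJ}, and the
same can be done for a class of planar potential channels
\cite{EV}. For a $\delta$ interaction on a planar curve the effect
was established by Exner and Ichinose \cite{EI} with the
Birman--Schwinger method.

Exner and Kondej \cite[Thm.~5.6]{EK} extended this result to curves
in $\R^3$. There the interaction is not a form perturbation of the
Laplacian, and the Hamiltonian is defined by Posilicano's resolvent
formula \cite{P}, which contains a family of operators
$\mathbf{Q}^\kappa$ on the curve. Their proof locates the essential
spectrum by an argument taken from \cite{EI}. It then produces an
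eigenvalue of $\mathbf{Q}^\kappa$ from a variational estimate and a
Hilbert--Schmidt bound, shows that the family is norm continuous,
follows the eigenvalue in $\kappa$ until it meets the coupling
constant, and converts the crossing into a bound state. We know of
no other proof. The same scheme is presented in the review
\cite{E1} and is still used for related planar problems \cite{E2}.

Our aim is to show that a direct variational argument works here
too. The trial function is obtained by applying the resolvent once
to the potential of the charge density $\e^{-\lambda|s|}$ on the
curve. One algebraic identity gives its energy, and a second one
shows that the spectrum below the threshold is discrete. These two
identities replace the continuity estimates, the tracking of
eigenvalues, the crossing argument and the separate treatment of
the essential spectrum. The result, Theorem~\ref{main} below,
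contains that of \cite{EK}.

Several ideas are borrowed. The comparison with the straight line
through a nonnegative kernel, the mean value bound on that kernel
and the use of a slowly varying density come from \cite{EI,EK}.
Counting rules like our Lemma~\ref{count} are classical in the
extension theory of Krein and Birman, see \cite{DM,GM}, and the
identity (\ref{lower}) is a version of Teta's quadratic form
\cite{T}. Our contribution is to apply such a rule at the threshold
itself and to prove it in a few lines with the above trial
function. No result of these papers is used in the proof, not even
for the construction of the Hamiltonian. Apart from the formula for
the free resolvent, the only tools are the min-max principle, the
Schur test and Weyl's theorem on compact perturbations.


\section{The resolvent formula and a counting rule}

We begin with the algebraic part of the argument, in which the
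curve plays no role. For $\kappa>0$ let
$R_\kappa:=(-\Delta+\kappa^2)^{-1}$ in $L^2(\R^3)$. Suppose we are
given bounded operators $G_\kappa:L^2(\R)\to L^2(\R^3)$ and
self-adjoint operators $A_\kappa$ in $L^2(\R)$ with a common domain
$D$, such that for all $\kappa,k>0$
\begin{equation}\label{ident}
 G_\kappa-G_k=\beta R_kG_\kappa\,,\qquad
 A_k-A_\kappa=\beta\,G_k^*G_\kappa\ \ \text{on }D\,,
\end{equation}
where $\beta:=k^2-\kappa^2$. Exchanging $\kappa$ and $k$ shows that
the right-hand sides may also be written as $\beta R_\kappa G_k$
and $\beta\,G_\kappa^*G_k$.

Suppose also that there is a $k>0$, fixed for the rest of this
section, such that $A_\kappa\ge1$ for all $\kappa\ge k$. Then
\begin{equation}\label{res}
 (H+k^2)^{-1}:=R_k+G_kA_k^{-1}G_k^*
\end{equation}
defines a self-adjoint operator $H\ge-k^2$. Indeed, the right-hand
side is bounded, self-adjoint and not smaller than $R_k$, hence
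positive and injective.

For a self-adjoint $T$ let $N(T)$ be the dimension, finite or not,
of its spectral subspace for $(-\infty,0)$. By the min-max
principle, $N(T)$ is the supremum of the dimensions of those
subspaces of $D(T)$ on which the form $(f,Tf)$ is negative
definite.

\begin{lemma}\label{count}
$N(H+\kappa^2)=N(A_\kappa)$ for every $\kappa>0$.
\end{lemma}
\begin{proof}
For $\kappa\ge k$ both sides vanish, so let $\beta>0$. A linear map
which does not increase the value of the form sends a negative
definite subspace injectively onto a negative definite subspace. It
thus suffices to find such a map in each direction.

Given $h\in D$, put $u:=A_k^{-1}A_\kappa h$ and
\begin{equation}\label{trial}
 f:=\beta(H+k^2)^{-1}G_\kappa h\in D(H)\,.
\end{equation}
By (\ref{res}) and (\ref{ident}) we have
$f=(G_\kappa-G_k)h+G_k(h-u)=G_\kappa h-G_ku$. Hence
$(H+\kappa^2)f=\beta(G_\kappa h-f)=\beta\,G_ku$, and
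\begin{align}
 (f,(H+\kappa^2)f)&=((A_k-A_\kappa)h,u)-\beta\|G_ku\|^2 \nonumber\\
 &=(h,A_\kappa h)-(A_ku,u)-\beta\|G_ku\|^2\ \le\ (h,A_\kappa h)\,.
 \label{upper}
\end{align}

Conversely, given $f\in D(H)$, put $w:=(H+k^2)f$ and
$h:=A_k^{-1}G_k^*w\in D$, so that $f=R_kw+G_kh$. The resolvent
identity and (\ref{ident}) give
\begin{align*}
 \beta R_\kappa f&=(R_\kappa-R_k)w+(G_\kappa-G_k)h
   =R_\kappa w+G_\kappa h-f\,,\\
 \beta\,G_\kappa^*f&=(G_\kappa^*-G_k^*)w+(A_k-A_\kappa)h
   =G_\kappa^*w-A_\kappa h\,.
\end{align*}
In terms of $v:=(H+\kappa^2)f=w-\beta f$ these relations read
\begin{equation}\label{dec}
 f=R_\kappa v+G_\kappa h\,,\qquad G_\kappa^*v=A_\kappa h\,.
\end{equation}
Therefore
\begin{equation}\label{lower}
 (f,(H+\kappa^2)f)=(R_\kappa v,v)+(h,A_\kappa h)\ \ge\ (h,A_\kappa h)\,,
\end{equation}
which finishes the proof.
\end{proof}

\begin{remark}\label{indep}
{\rm The derivation of (\ref{dec}) is valid for every $\kappa>0$.
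Whenever $A_\kappa$ has a bounded inverse, it shows that
$R_\kappa+G_\kappa A_\kappa^{-1}G_\kappa^*$ is a bounded left
inverse of the self-adjoint operator $H+\kappa^2$, and hence its
inverse. In particular, $H$ does not depend on the choice of $k$.}
\end{remark}


\section{The interaction on a curve in $\R^3$}

Let $\Gamma$ be a $C^1$ curve with the arc-length parametrization
$\gamma:\R\to\R^3$. We write
$$
 \rho:=|\gamma(s)-\gamma(s')|\,,\qquad \ell:=|s-s'|\,,
$$
so that $\rho\le\ell$. For $\omega\in(0,1)$ and $\varepsilon>0$ put
$\xi:=\frac{1+\omega}{1-\omega}$ and define a subset of the
$(s,s')$ plane by
$$
 S_{\omega,\varepsilon}:=
 \{\omega<s/s'<\omega^{-1},\ |s+s'|>\xi\varepsilon\}\cup
 \{\ell<\varepsilon,\ |s+s'|<\xi\varepsilon\}\,.
$$
The geometric hypotheses of \cite{EK} are the following, with
$\mu>1/2$:
\begin{description}
\item{(a1)} $\rho\ge c\ell$ on $\R^2$ for some $c\in(0,1)$;
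\item{(a2)} for some $\omega\in(0,1)$ and $\varepsilon,d>0$,
$$
 1-\frac{\rho}{\ell}\le
 \frac{d\,\ell}{(1+\ell)\,(1+(s^2+s'^2)^\mu)^{1/2}}
 \quad\text{on } S_{\omega,\varepsilon}\,.
$$
\end{description}
We will need only the following consequence of (a2), valid for any
$\mu>0$:
\begin{description}
\item{(b)} the function $b(s,s'):=(\ell-\rho)/\ell^2$, $s\ne s'$,
is bounded by a constant $M$, and $b(s,s+t)\to0$ as $|s|\to\infty$
for each $t\ne0$.
\end{description}
To see this, note that (a2) gives
$b\le d\,(1+(s^2+s'^2)^\mu)^{-1/2}$ on $S_{\omega,\varepsilon}$.
This set contains $(s,s+t)$ for large $|s|$, which yields the
limit. Since $\omega<s/s'<\omega^{-1}$ is equivalent to
$\xi\ell<|s+s'|$, it also contains all points of the strip
$\ell<\varepsilon$ with $|s+s'|\ne\xi\varepsilon$. By continuity
$b\le d$ for $0<\ell<\varepsilon$, while
$b\le1/\ell\le1/\varepsilon$ elsewhere.

From now on we assume (a1) and (b). Given a coupling constant
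$\alpha\in\R$, we set
$$
 \kappa_0:=2\,\e^{-2\pi\alpha+\psi(1)}\,,\qquad
 \zeta_0:=-\kappa_0^2\,,
$$
where $-\psi(1)$ is Euler's constant. The kernel of $R_\kappa$ is
$g_\kappa(|x-y|)$ with $g_\kappa(r):=\e^{-\kappa r}/(4\pi r)$, and
we define
$$
 (G_\kappa h)(x):=\int_\R g_\kappa(|x-\gamma(s)|)\,h(s)\,ds\,,
 \qquad A_\kappa:=L_\kappa-B_\kappa\,.
$$
Here $L_\kappa$ is the Fourier multiplier and $B_\kappa$ the
integral operator in $L^2(\R)$ with the symbol and the kernel
\begin{equation}\label{LB}
 L_\kappa(p):=\frac1{4\pi}\ln\frac{p^2+\kappa^2}{\kappa_0^2}\,,
 \qquad B_\kappa(s,s'):=g_\kappa(\rho)-g_\kappa(\ell)\ge0\,,
\end{equation}
respectively. The maximal domain $D$ of $L_\kappa$ is independent
of $\kappa$ and contains $H^1(\R)$. The next two lemmas show that
these operators fit into the preceding section.

\begin{lemma}\label{compact}
$B_\kappa$ is compact and self-adjoint, and
$\|B_\kappa\|\le M/(\pi c^3\kappa)$.
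\end{lemma}
\begin{proof}
The kernel is real and symmetric. Since $|g_\kappa'|$ is
decreasing, (a1) and the mean value theorem give
$$
 B_\kappa(s,s')\le(\ell-\rho)\,|g_\kappa'(c\ell)|=b(s,s')\,W(s-s')\,,
 \quad W(t):=\frac{1+c\kappa|t|}{4\pi c^2}\,\e^{-c\kappa|t|}\,.
$$
Recall the Schur test: an operator with kernel $K\ge0$ satisfies
$\|K\|^2\le\sup_s\int K\,ds'\cdot\sup_{s'}\int K\,ds$. It yields
$\|B_\kappa\|\le M\|W\|_1=M/(\pi c^3\kappa)$. If $\chi_n$ is the
indicator of $[-n,n]$, it also yields
$$
 \|(1-\chi_n)B_\kappa\|^2\le M\|W\|_1\,
 \sup_{|s|>n}\int_\R b(s,s+t)\,W(t)\,dt\,,
$$
which tends to zero as $n\to\infty$ by (b) and dominated
convergence. Each $\chi_nB_\kappa$ has a square integrable kernel,
so $B_\kappa$ is compact.
\end{proof}

\begin{lemma}\label{check}
The operators $G_\kappa$ are bounded and the relations
(\ref{ident}) hold.
\end{lemma}
\begin{proof}
Written for the kernels, the identity
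$\beta R_kR_\kappa=R_\kappa-R_k$ says that for $r=|x-z|>0$
\begin{equation}\label{conv}
 \beta\int_{\R^3}g_k(|x-y|)\,g_\kappa(|y-z|)\,dy
 =g_\kappa(r)-g_k(r)=\frac1{4\pi}\int_\kappa^k\e^{-mr}\,dm\,.
\end{equation}
Dividing by $\beta$ and letting $k\downarrow\kappa$, we see that
for $k=\kappa$ the $y$-integral equals
$\e^{-\kappa r}/(8\pi\kappa)$. Hence, by (a1) and the Schur test,
$$
 \|G_\kappa|h|\,\|^2\le\int_{\R^2}
 \frac{\e^{-c\kappa\ell}}{8\pi\kappa}\,|h(s)h(s')|\,ds\,ds'
 \le\frac{\|h\|^2}{4\pi c\kappa^2}\,.
$$
So $G_\kappa$ is bounded, and since the kernels are positive, we
may compose them by Fubini's theorem. Taking $z=\gamma(s')$ in
(\ref{conv}) gives the first relation in (\ref{ident}). Taking also
$x=\gamma(s)$ shows that $\beta\,G_k^*G_\kappa$ has the kernel
$$
 g_\kappa(\rho)-g_k(\rho)=B_\kappa(s,s')-B_k(s,s')
 +\frac1{4\pi}\int_\kappa^k\e^{-m|s-s'|}\,dm\,.
$$
The last term is a convolution kernel with the symbol
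$\frac1{4\pi}\int_\kappa^k\frac{2m\,dm}{p^2+m^2}=L_k(p)-L_\kappa(p)$,
and the second relation follows.
\end{proof}

By (\ref{LB}) and Lemma~\ref{compact} we have
$A_\kappa\ge\frac1{2\pi}\ln(\kappa/\kappa_0)-M/(\pi c^3\kappa)$,
which exceeds one for all large $\kappa$. Thus (\ref{res}) defines
a self-adjoint operator $H$, to which Lemma~\ref{count} applies.

This $H$ is the operator $-\Delta_{\gamma,\alpha}$ of \cite{EK}.
Indeed, in the notation of \cite[Sec.~3]{EK} we have
$L_\kappa=\alpha-T_\kappa$, $A_\kappa=\alpha-\mathbf{Q}^\kappa$,
$G_\kappa=\breve{\mathbf{R}}_\gamma^\kappa$ and
$G_\kappa^*=\mathbf{R}_\gamma^\kappa$, so the formula in
Remark~\ref{indep} is the one by which $-\Delta_{\gamma,\alpha}$ is
defined there.


\section{Bound states due to bending}

It remains to examine $A_\kappa$ at the threshold value
$\kappa=\kappa_0$.

\begin{lemma}\label{neg}
If $\Gamma$ is not a straight line, then
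$h_\lambda(s):=\e^{-\lambda|s|}$ satisfies
$(h_\lambda,A_{\kappa_0}h_\lambda)<0$ for all sufficiently small
$\lambda>0$.
\end{lemma}
\begin{proof}
We have $h_\lambda\in H^1(\R)\subset D$ with
$\|h_\lambda'\|^2=\lambda$, and
$L_{\kappa_0}(p)\le p^2/(4\pi\kappa_0^2)$ because $\ln(1+x)\le x$.
Hence
$$
 (h_\lambda,A_{\kappa_0}h_\lambda)\le\frac{\lambda}{4\pi\kappa_0^2}
 -\int_{\R^2}B_{\kappa_0}(s,s')\,\e^{-\lambda(|s|+|s'|)}\,ds\,ds'\,.
$$
As $\lambda\downarrow0$, the right-hand side tends to
$-\int_{\R^2}B_{\kappa_0}\,ds\,ds'\in[-\infty,0]$ by monotone
convergence. Since $\Gamma$ is not straight, $\rho<\ell$ on a
nonempty open set. There $B_{\kappa_0}>0$, so the limit is strictly
negative.
\end{proof}

We can now conclude.

\begin{theorem}\label{main}
Let $\alpha\in\R$, and let $\Gamma$ be a $C^1$ curve, not a
straight line, which satisfies (a1) and (a2) with $\mu>1/2$, or
more generally (a1) and (b). Then
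$\inf\sigma_{\mathrm{ess}}(-\Delta_{\gamma,\alpha})=\zeta_0$, and
the interval $(-\infty,\zeta_0)$ contains an isolated eigenvalue of
$-\Delta_{\gamma,\alpha}$ of finite multiplicity.
\end{theorem}
\begin{proof}
By Weyl's theorem the compact operator $B_\kappa$ does not change
the essential spectrum, so
$$
 \sigma_{\mathrm{ess}}(A_\kappa)=\sigma_{\mathrm{ess}}(L_\kappa)
 =\Big[\frac1{2\pi}\ln\frac{\kappa}{\kappa_0}\,,\infty\Big)\,.
$$
As $A_\kappa$ is bounded below, $N(A_\kappa)$ is finite for
$\kappa>\kappa_0$ and infinite for $\kappa<\kappa_0$. By
Lemma~\ref{count} the same is true of $N(H+\kappa^2)$, which means
that $\inf\sigma_{\mathrm{ess}}(H)=\zeta_0$. Lemmas~\ref{count} and
\ref{neg} give $N(H-\zeta_0)=N(A_{\kappa_0})\ge1$. The spectrum of
$H$ below $\zeta_0$ is therefore discrete and nonempty.
\end{proof}

\begin{remarks}
{\rm (i) The trial function announced in the introduction is
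(\ref{trial}) with $\kappa=\kappa_0$ and $h=h_\lambda$. By
(\ref{upper}) its Rayleigh quotient is below $\zeta_0$ for small
$\lambda$. The proof also shows that the number of eigenvalues
below $\zeta_0$, counted with multiplicity, is exactly
$N(A_{\kappa_0})$.
\\[.5em]
(ii) Suppose that $\gamma$ is in addition piecewise $C^2$. Taylor's
formula gives $\rho\ge\ell-\frac12\ell^2\sup|\gamma''|$, and hence
$b(s,s')\le\frac12\sup|\gamma''|$, where the supremum is taken
between $s$ and $s'$. Thus (b) holds whenever the curvature is
bounded and tends to zero at infinity. The sufficient condition
given in \cite{EK} is a decay $\mathcal{O}(|s|^{-\nu})$ with
$\nu>5/4$.
\\[.5em]
(iii) Two further statements of \cite{EK}, the description of
$-\Delta_{\gamma,\alpha}$ by boundary conditions and the absence of
gaps in its essential spectrum, are not part of the bound state
theorem. We have neither used nor reproved them. The piecewise
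$C^2$ hypothesis of \cite{EK} serves only for the first of them.}
\end{remarks}


\end{document}
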